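\documentclass[11pt,oneside,leqno]{amsart}
\usepackage[top=2.5cm,bottom=2cm,left=2cm,right=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Mas}{M^{\mathrm{as}}}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[NNLS with oscillatory boundary conditions: a short proof]{The nonlocal nonlinear Schr\"odinger equation with oscillatory boundary conditions: a short proof of the long-time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the nonlocal nonlinear Schr\"odinger equation
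\[
\I q_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0
\]
whose initial data vanish far to the left and equal $Ae^{2\I Bx}$ far to the right, with $A>0$ and $B\neq0$. We give a short, self-contained proof of the long-time asymptotics found by Rybalko, Shepelsky and Tian. One transformation and one error estimate serve all sectors and both signs of $B$. The remainders in the decaying sectors are sharpened, and one formula, for data with a discrete eigenvalue, is corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integrable equation with different backgrounds at the two spatial infinities typically splits the half-plane $t>0$ into sectors, each with its own large-time regime. This was first seen for the Korteweg--de Vries equation \cite{GP74,Khr76}. For the focusing nonlinear Schr\"odinger (NLS) equation such pictures were obtained in \cite{BV07,BKS11,BLS21} by the steepest descent method for Riemann--Hilbert (RH) problems \cite{DZ93}.

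The nonlocal NLS (NNLS) equation of Ablowitz and Musslimani \cite{AM13} is another reduction of the Ablowitz--Kaup--Newell--Segur system \cite{AKNS}. Rybalko and Shepelsky found its long-time behavior for decaying data \cite{RS19} and for a constant step \cite{RS21-DE,RS21-CMP}. Decaying data of lower regularity are treated by the $\bar\partial$ method in \cite{CF21,LYF21}.

We are concerned with the oscillating step, that is, with the problem
\begin{subequations}\label{IVP}
\begin{align}
&\I q_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,\qquad q(x,0)=q_0(x),\\
&q(x,t)\to0,\quad x\to-\infty,\qquad q(x,t)-Ae^{2\I Bx-4\I B^2t}\to0,\quad x\to\infty,
\end{align}
\end{subequations}
where $A>0$ and $B\in\R\setminus\{0\}$. The datum is a compact perturbation of a pure step: $q_0\in L^2_{\mathrm{loc}}(\R)$ and, for some $L>0$,
\begin{equation}\label{ic}
q_0(x)=0,\quad x<-L,\qquad q_0(x)=Ae^{2\I Bx},\quad x>L.
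\end{equation}

The asymptotics of this problem is due to Rybalko, Shepelsky and Tian \cite[Theorems 3.4 and 3.5]{RST}. Their argument, the only one we know, goes sector by sector. It uses three auxiliary scalar RH problems, computes the singularities at $k=\pm B$ from each half-plane, and refers to \cite{RS19,RS21-DE} for the analysis at the stationary point. Our aim is a simpler proof which includes that analysis. The full statement is Theorem \ref{Th}. Its leading terms fit into one pair of formulas.

\begin{proposition}[Rough asymptotics]\label{RA}
Let $q$ solve \eqref{IVP}--\eqref{ic} in the sense of Section \ref{BRH}, and let Assumptions A hold. For $\xi=\frac{x}{4t}>0$, $\xi\neq|B|$, put
\[
Q_1=\mathbf 1_{\xi<-B}\,A\,d^2(B,\xi)e^{2\I Bx+4\I B^2t},\qquad
Q_2=\mathbf 1_{\xi>B}\,A\,\delta^2(-B,\xi)e^{2\I Bx-4\I B^2t},
\]
with $\delta$ and $d$ from \eqref{delta}. Then, as $t\to\infty$ with the denominator bounded away from zero,
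\[
q(x,t)=\frac{16B^2Q_2}{16B^2-Q_1Q_2}+o(1),\qquad
\bar q(-x,t)=\frac{16B^2Q_1}{16B^2-Q_1Q_2}+o(1).
\]
\end{proposition}

\begin{remark}
Two things shorten the proof.
\begin{enumerate}[(i)]
\item We write the deformed matrix directly in terms of Jost solutions, taking the left ones to the left of the stationary point and the right ones to its right. The residue conditions are then those of the explicit background, and the indicators in $Q_1,Q_2$ record which poles are present. The eigenvalue needs no residue condition at all.
\item The parameters of the local parametrix are not frozen at the stationary point. The parametrix therefore has exactly the required jumps, and nothing has to be estimated near that point. One identity for a Gaussian integral verifies all its jumps.
\end{enumerate}
\end{remark}

The general scheme is that of Deift and Zhou \cite{DZ93}, with the parabolic cylinder model of Its \cite{I81} and a small-norm argument in the manner of Beals and Coifman \cite{BC84}. Exact parametrices with an index depending on the spectral parameter come from the study of generalized sine kernels \cite{KKMST,K11}; see also \cite{GSK26}. The use of an entire fundamental solution to carry the spectral singularities follows Zhou \cite{Z89} and Bilman and Miller \cite{BM19}. The spectral functions, the assumptions on them and the rational outer model are those of \cite{RST}, but we use no result of that paper.

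Section 2 sets up the scattering data and the RH representation. Section 3 constructs the parametrices and proves the theorem. Section 4 comments on the scope of the result.

\bigskip
\noindent\textbf{Notations.} $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$; $\C^\pm=\{\pm\Imm k>0\}$; $X^{(j)}$ is the $j$-th column of $X$ and $\adj X$ is its adjugate; $f^*(k)=\overline{f(-\bar k)}$. Powers are principal. On an oriented curve, $f_+$ and $f_-$ are the limits from the left and from the right, and $[f]=f_+-f_-$. We write $\theta=4k\xi+2k^2$, so that $t\theta=kx+2k^2t$.

\section{Inverse scattering transform and the Riemann--Hilbert problem}

\subsection{Eigenfunctions}
The Lax pair of the NNLS equation is
\begin{equation}\label{LP}
\Phi_x+\I k\sigma_3\Phi=U\Phi,\qquad \Phi_t+2\I k^2\sigma_3\Phi=V\Phi,
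\end{equation}
where
\[
U=\begin{pmatrix}0&q(x,t)\\-\bar q(-x,t)&0\end{pmatrix},\qquad V=2kU+\I\sigma_3(U_x-U^2).
\]
Let $U_\pm,V_\pm$ be obtained from $U,V$ by substituting the boundary values of $q$ as $x\to\pm\infty$. The system with these coefficients has the solutions $\Phi_\pm=N_\pm e^{-\I t\theta\sigma_3}$, where
\[
N_+=\begin{pmatrix}1&\dfrac{Ae^{2\I Bx-4\I B^2t}}{2\I(k+B)}\\[1.5ex]0&1\end{pmatrix},\qquad
N_-=\begin{pmatrix}1&0\\[.5ex]\dfrac{Ae^{2\I Bx+4\I B^2t}}{2\I(k-B)}&1\end{pmatrix}.
\]
Let $T(x,k)$ solve the first equation in \eqref{LP} at $t=0$, with $T(0,k)=I$. It is entire in $k$ and $\det T=1$. By \eqref{ic}, the Jost solutions at $t=0$ are $TF_1$ and $TF_2$, where
\[
F_1(k)=T(-L,k)^{-1}\Phi_-(-L,0,k),\qquad F_2(k)=T(L,k)^{-1}\Phi_+(L,0,k).
\]
Thus $F_1$ and $F_2$ are meromorphic in $\C$, with determinant $1$. Their columns are entire except for two simple poles, which are read off from $\Phi_\pm$:
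\begin{equation}\label{resF}
\Res_{k=B}F_1^{(1)}=\frac{A}{2\I}F_1^{(2)}(B),\qquad
\Res_{k=-B}F_2^{(2)}=\frac{A}{2\I}F_2^{(1)}(-B).
\end{equation}

\subsection{Scattering data}
The symmetry $\sigma_1\overline{U(-x,0)}\sigma_1=-U(x,0)$ gives $F_2=\sigma_1F_1^*\sigma_1$. Hence
\begin{equation}\label{S}
F_1=F_2S,\qquad S=\begin{pmatrix}a_1&-b^*\\ b&a_2\end{pmatrix},\qquad a_j^*=a_j,\qquad a_1a_2+bb^*=1.
\end{equation}
We put $r_1=b/a_1$ and $r_2=b^*/a_2$.

\begin{proposition}\label{prS}
The function $a_2$ is entire. The only possible singularities of $a_1$, $b$ and $b^*$ are simple poles at $\pm B$, $B$ and $-B$, respectively. As $k\to\infty$,
\[
a_1\to1\ \text{ in }\overline{\C^+},\qquad a_2\to1\ \text{ in }\overline{\C^-},\qquad b,b^*=\OO\big(e^{2L|\Imm k|}\big)\ \text{ in }\C.
\]
The function $a_1a_2-1$ tends to $0$ in every horizontal strip and is square integrable on $\R$ near infinity.
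\end{proposition}

\begin{proof}
Let $Z=T(L,k)T(-L,k)^{-1}$ and $S_0=e^{\I kL\sigma_3}Ze^{\I kL\sigma_3}$. Then
\[
S=\begin{pmatrix}1&-\frac{Ae^{2\I(k+B)L}}{2\I(k+B)}\\0&1\end{pmatrix}S_0
\begin{pmatrix}1&0\\\frac{Ae^{2\I(k-B)L}}{2\I(k-B)}&1\end{pmatrix},
\]
and $Z=\OO(e^{2L|\Imm k|})$ by Gronwall's inequality. The matrix $S_0$ is the scattering matrix of $U(\cdot,0)$ cut off to $[-L,L]$. Its Neumann series shows, as usual \cite{FT}, that each entry of $S_0-I$ has the form $\int g(y)e^{2\I ky}dy$ with $g\in L^2$ of compact support. The support lies in $y\ge0$ for the $(1,1)$ entry and in $y\le0$ for the $(2,2)$ entry. All claims now follow from the Riemann--Lebesgue lemma and Plancherel's theorem.
\end{proof}

\noindent\textbf{Assumptions A.}
\begin{enumerate}[{A.}1)]
\item $a_1$ has poles at both points $\pm B$ and no real zeros, and $a_2$ has no zeros in $\overline{\C^-}$.
\item Let
\[
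\nu(k)=\frac1{2\pi}\log\big(a_1(k)a_2(k)\big)=-\frac1{2\pi}\log\big(1+r_1(k)r_2(k)\big)
\]
be continued from $\nu(-\infty)=0$ along $(-\infty,|B|)$, passing above $-|B|$. Then $|\Imm\nu(k)|<\frac12$ for $k<0$, $k\ne-|B|$.
\item One of the following holds.

\textbf{Case I.} The only zero of $a_1$ in $\C^+$ is a simple zero $\I k_0$, $k_0>0$.

\textbf{Case II.} $a_1$ has no zeros in $\C^+$, and $\Imm\nu(0)=0$.
\end{enumerate}

These conditions are contained in the assumptions of \cite{RST} for Cases I and II with $n=0$. In Case II, \eqref{S} gives $\nu(k)=\overline{\nu(-k)}$ for $|k|<|B|$. Therefore $|\Imm\nu(-\xi)|<\frac12$ for all $\xi$ in the set
\[
\Xi=(0,\infty)\setminus\{|B|\}\ \text{ in Case I},\qquad \Xi=(-|B|,\infty)\setminus\{|B|\}\ \text{ in Case II}.
\]

\subsection{Basic Riemann--Hilbert problem}\label{BRH}
Define
\[
M_0=\big(F_1^{(1)}/a_1,\;F_2^{(2)}\big)\ \text{ in }\C^+,\qquad
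M_0=\big(F_2^{(1)},\;F_1^{(2)}/a_2\big)\ \text{ in }\C^-,
\]
so that $\det M_0=1$. The basic RH problem of \cite{RST} asks for a matrix $M(x,t,k)$, tending to $I$ as $k\to\infty$, such that $Me^{-\I t\theta\sigma_3}$ obeys the same conditions as $M_0$. These are the multiplicative jump on $\R$, the residue condition at $\I k_0$ in Case I, and the bounds on each column near $\pm B$. They say precisely that $Me^{-\I t\theta\sigma_3}M_0^{-1}$ is entire. The problem thus reads
\begin{equation}\label{RH}
M=Y(x,t,k)M_0(k)e^{\I t\theta\sigma_3}\ \text{ with $Y$ entire in $k$},\qquad M\to I\ \text{ as }k\to\infty,
\end{equation}
and $q$ is recovered by
\begin{equation}\label{sol}
q(x,t)=2\I\lim_{k\to\I\infty}kM_{12}(x,t,k),\qquad \bar q(-x,t)=2\I\lim_{k\to\I\infty}kM_{21}(x,t,k).
\end{equation}
By Liouville's theorem there is at most one such $M$. Put $\Phi_j=YF_j$. Relations \eqref{resF} and $F_1=F_2S$ then hold with $\Phi_j$ in place of $F_j$.

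As in \cite{RST}, we take the existence of the solution as given: \emph{a solution of \eqref{IVP} is a function represented by \eqref{RH}--\eqref{sol} at the points under consideration}. This notion makes sense for discontinuous data such as the pure step. It also includes classical solutions.

\begin{proposition}
Let $q$ satisfy \eqref{IVP}--\eqref{ic} for $t\ge0$, with $q,q_x,q_{xx},q_t$ continuous. Suppose that $U-U_\pm$ is integrable near $x=\pm\infty$ for each $t$, and that $V-V_\pm\to0$ as $x\to\pm\infty$ for each $k$, locally uniformly in $t$. Then \eqref{RH} and \eqref{sol} hold.
\end{proposition}

\begin{proof}
Let $Y$ solve both equations \eqref{LP} with $Y(0,0,k)=I$; it is entire in $k$. For real $k\ne\pm B$, the matrix $X=\Phi_-^{-1}\Phi_1$ equals $I$ when $t=0$, $x<-L$, and satisfies $X_t=\Phi_-^{-1}(V-V_-)\Phi_-X$. By Gronwall's inequality, $X\to I$ as $x\to-\infty$ for every $t$. Hence $n=N_-^{-1}\Phi_1^{(1)}e^{\I t\theta}$ solves
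\[
n(x)=\binom10+\int_{-\infty}^x\begin{pmatrix}1&0\\0&e^{2\I k(x-y)}\end{pmatrix}\big(N_-^{-1}(U-U_-)N_-\,n\big)(y)\,dy .
\]
The Neumann series converges for large $k\in\overline{\C^+}$, and its sum equals $n$ there by analytic continuation. The kernel is integrable and is off-diagonal up to $\OO(k^{-1})$. The Riemann--Lebesgue lemma therefore gives $n\to\binom10$ as $k\to\infty$, uniformly on $(-\infty,x]$. The other three columns are handled in the same way, so $M\to I$. Finally, for large $k\in\C^+$ the first equation in \eqref{LP} gives
\[
M_{21}(x)=-\int_{-\infty}^xe^{2\I k(x-y)}\bar q(-y)M_{11}(y)\,dy,\qquad
M_{12}(x)=-\int_x^\infty e^{2\I k(y-x)}q(y)M_{22}(y)\,dy.
\]
Letting $k\to\I\infty$ yields \eqref{sol}.
\end{proof}

\section{Long-time asymptotics}

Throughout this section $s=k+\xi$, so that $\theta=2s^2-2\xi^2$.

\subsection{Scalar factorization}
For $\xi>-|B|$, $\xi\ne|B|$, set
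\begin{equation}\label{delta}
\delta(k,\xi)=\exp\Big(\I\int_{-\infty}^{-\xi}\frac{\nu(\zeta)\,d\zeta}{\zeta-k}\Big),\qquad
d(k,\xi)=\begin{cases}1/(a_1\delta),&k\in\C^+,\\ a_2/\delta,&k\in\C^-.\end{cases}
\end{equation}
The singularity of $\nu$ at $-|B|$ is logarithmic, hence integrable.

\begin{proposition}\label{prd}
\begin{enumerate}[(1)]
\item $\delta$ is analytic and nonzero off $(-\infty,-\xi]$. The function $d$ is analytic and nonzero off $[-\xi,\infty)$, except for a simple pole at $\I k_0$ in Case I.
\item $\delta^{\pm1}$ and $d^{\pm1}$ are bounded for large $k$ and tend to $1$ as $k\to\I\infty$.
\item Near $k=-\xi$ we have $\delta=s^{\I\nu(k)}e^{\chi(k)}$ with $\chi$ analytic.
\item If $|\xi|<|B|$, then
\begin{equation}\label{dsym}
d(k,\xi)=\overline{\delta(-\bar k,-\xi)}\times\begin{cases}\dfrac{k+\xi}{k-\I k_0}&\text{in Case I},\\[1.5ex] 1&\text{in Case II}.\end{cases}
\end{equation}
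\end{enumerate}
\end{proposition}

\begin{proof}
(1) Near any point of $(-\infty,-\xi)$, including $-|B|$, the path of integration can be pushed upward without changing $\delta$ in $\C^-$. So $\delta$ continues from below across this half-line, without zeros. By Plemelj's formula $\delta_+=\delta_-/(a_1a_2)$, so the two expressions for $d$ continue each other.

(2) By Proposition \ref{prS}, near $-\infty$ the function $\nu$ is square integrable, and it is bounded and analytic in a half-strip, so $\nu'$ is bounded. The bounds on $\nu$ and $\nu'$ control the part of the integral with $|\zeta-\Ree k|<1$. The Cauchy--Schwarz inequality controls the rest and gives the limit.

(3) Write $\nu(\zeta)=\nu(k)+(\nu(\zeta)-\nu(k))$ on a short final segment of the path. The first term gives $\nu(k)\log s$ plus an analytic function, and the second gives an analytic function.

(4) Both $d$ and $\overline{\delta(-\bar k,-\xi)}$ have the multiplicative jump $1/(a_1a_2)$ on $(-\xi,\infty)$, and both continue from below across it without zeros. By (1)--(3), their quotient is rational and equals $1$ at infinity. Away from $-\xi$ it has no zeros, and its only pole is the simple pole of $d$ in Case I. This determines it.
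\end{proof}

We write $\chi_0(\xi)=\chi(-\xi)$, so that $e^{\chi_0(\xi)}=\lim_{k\to-\xi}s^{-\I\nu(-\xi)}\delta(k,\xi)$.

\subsection{Transformation to a cross}
From now on $\xi\in\Xi$ and $\mu=\Imm\nu(-\xi)$. Consider the lines
\[
\ell_1=\{s\in e^{\pi\I/4}\R\},\qquad \ell_2=\{s\in e^{3\pi\I/4}\R\},
\]
both oriented upward. In Case I we have $\xi>0$, so $\I k_0$ lies in the open quadrant $\Ree s,\Imm s>0$. We then bend a compact piece of $\ell_1$ inside this quadrant so that $\ell_1$ passes to the left of $\I k_0$. Define
\begin{equation}\label{hatM}
\hat M^{(1)}=e^{\I t\theta}\begin{cases}d\,\Phi_1^{(1)}&\text{left of }\ell_1,\\ \delta^{-1}\Phi_2^{(1)}&\text{right of }\ell_1,\end{cases}
\qquad
\hat M^{(2)}=e^{-\I t\theta}\begin{cases}d^{-1}\Phi_1^{(2)}&\text{left of }\ell_2,\\ \delta\,\Phi_2^{(2)}&\text{right of }\ell_2.\end{cases}
\end{equation}
Neither $\delta$ nor $d$ is used on its cut, and $d$ is not used at $\I k_0$. In the sectors above and below the cross, $\hat M=M\delta^{-\sigma_3}$.

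\emph{Jumps.} From $\Phi_1=\Phi_2S$ we have
\begin{align*}
\Phi_1^{(1)}-a_1\Phi_2^{(1)}&=b\,\Phi_2^{(2)},& a_1\Phi_1^{(2)}-\Phi_2^{(2)}&=-b^*\Phi_1^{(1)},\\
a_2\Phi_1^{(1)}-\Phi_2^{(1)}&=b\,\Phi_1^{(2)},& \Phi_1^{(2)}-a_2\Phi_2^{(2)}&=-b^*\Phi_2^{(1)}.
\end{align*}
Using the first line in $\C^+$ and the second in $\C^-$, we get
\begin{equation}\label{jump}
[\hat M^{(1)}]=f_1e^{2\I t\theta}\hat M^{(2)}\ \text{ on }\ell_1,\qquad
[\hat M^{(2)}]=-f_2e^{-2\I t\theta}\hat M^{(1)}\ \text{ on }\ell_2,
\end{equation}
where $f_1=bd/\delta$ and $f_2=b^*\delta/d$. We write \eqref{jump} as $\hat M_+=\hat M_-J$; note that $\det J=1$.

\emph{Growth.} In the four regions between the cross and $\R$, the same identities show that $\hat M$ is $M\delta^{-\sigma_3}$ times a unipotent triangular matrix. Its off-diagonal entry is $\pm f_1e^{2\I t\theta}$ where $\Ree s\Imm s>0$, and $\pm f_2e^{-2\I t\theta}$ where $\Ree s\Imm s<0$. For large $k$ this entry is $\OO(e^{(2L-8t|\Ree s|)|\Imm k|})$. Hence, for fixed $x$ and $t>0$, the matrix $\hat M$ is bounded near infinity. By Proposition \ref{prd}(3),
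\begin{equation}\label{loc}
\hat M^{(1)}=\OO(|s|^{\mu}),\qquad \hat M^{(2)}=\OO(|s|^{-\mu}),\qquad s\to0.
\end{equation}

\emph{Poles.} The pole of $\Phi_1^{(1)}$ enters \eqref{hatM} only if $B<-\xi$, and that of $\Phi_2^{(2)}$ only if $-B>-\xi$. There are no other poles, and \eqref{resF} becomes
\begin{equation}\label{res}
\Res_{k=B}\hat M^{(1)}=c_1\hat M^{(2)}(B),\qquad \Res_{k=-B}\hat M^{(2)}=c_2\hat M^{(1)}(-B),
\end{equation}
with
\[
c_1=\mathbf 1_{\xi<-B}\,\frac{A}{2\I}\,d^2(B,\xi)e^{2\I Bx+4\I B^2t},\qquad
c_2=\mathbf 1_{\xi>B}\,\frac{A}{2\I}\,\delta^2(-B,\xi)e^{2\I Bx-4\I B^2t}.
\]
If $D:=1+\frac{c_1c_2}{4B^2}\neq0$, then \eqref{res} is also satisfied by
\begin{equation}\label{Mas}
\Mas=I+\frac1D\begin{pmatrix}\dfrac{c_1c_2}{2B(k-B)}&\dfrac{c_2}{k+B}\\[2ex]\dfrac{c_1}{k-B}&\dfrac{-c_1c_2}{2B(k+B)}\end{pmatrix}.
\end{equation}
Conditions \eqref{res} say that right multiplication by a fixed unipotent triangular matrix removes each pole. Hence $\det\Mas=1$, and $\hat M(\Mas)^{-1}$ is analytic at $\pm B$.

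\subsection{Local parametrix}
The function
\[
H_p(z)=\frac1{\I\sqrt{2\pi}}\int_{1-\I\infty}^{1+\I\infty}\tau^pe^{(\tau-z)^2/2}\,d\tau
\]
is entire in $(p,z)$. It equals $e^{z^2/4}$ times the parabolic cylinder function of index $p$. Put $h_p(z)=z^{-p}H_p(z)$ for $\Ree z>0$ and $h_p(z)=h_p(-z)$ for $\Ree z<0$. The following two facts are classical; we include the short proof.

\begin{proposition}\label{prh}
As $z\to\infty$ we have $h_p(z)=1+\OO(z^{-2})$, uniformly in $\arg z$ and for bounded $p$. On the imaginary axis, oriented upward,
\begin{equation}\label{hj}
[h_p](z)=\frac{\sqrt{2\pi}}{\Gamma(-p)}\,|z|^{-2p}e^{-|z|^2/2}\,\frac{h_{-p-1}(\I z)}{z},\qquad z\neq0.
\end{equation}
\end{proposition}

\begin{proof}
For $\Ree z>0$, a shift of the contour gives
\[
h_p(z)=\frac1{\I\sqrt{2\pi}}\int_{1-\I\infty}^{1+\I\infty}(1+\tau/z)^pe^{\tau^2/2}d\tau .
\]
For $|z|\ge1$ we have $|(1+\tau/z)^p-1-p\tau/z|\le C|\tau|^C|z|^{-2}$. Indeed, this is Taylor's formula if $|\tau|\le|z|/2$, and otherwise $(2|\tau|)^{-1}\le|1+\tau/z|\le2|\tau|$. The term linear in $\tau$ integrates to zero, which proves the first claim.

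Both sides of \eqref{hj} are odd in $z$ and entire in $p$, so we may take $z=\I\sigma$, $\sigma>0$, and $\Ree p>0$. Another shift gives $H_p(z)=\int_\R(z+\I y)^p\varphi(y)\,dy$ for $\Ree z>0$ and every $p$, where $\varphi(y)=e^{-y^2/2}/\sqrt{2\pi}$. So the two boundary values of $h_p$ at $\I\sigma$ are the integrals of $(1+y/\sigma\pm\I0)^p\varphi(y)$, and
\[
[h_p](\I\sigma)=\frac{2\I\sin\pi p}{\sqrt{2\pi}}\,\sigma^{-p}e^{-\sigma^2/2}\int_0^\infty r^pe^{-\sigma r-r^2/2}\,dr .
\]
Substituting $e^{-r^2/2}=\int e^{-\I ry}\varphi(y)\,dy$ turns the last integral into $\Gamma(p+1)H_{-p-1}(\sigma)$. It remains to use $\Gamma(p+1)\Gamma(-p)\sin\pi p=-\pi$.
\end{proof}

Let $\eta=\frac12(\frac12-|\mu|)>0$. Choose a closed disc $\mathbb D=\{|s|\le\rho\}$ which avoids $\pm B$ and the bent piece of $\ell_1$, on which $\nu$ and $\chi$ are analytic, and on which $|\nu(k)-\nu(-\xi)|\le\eta$. In $\mathbb D$ put
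\[
p=\I\nu(k),\qquad z_1=e^{\pi\I/4}\sqrt{8t}\,s,\qquad z_2=e^{-\pi\I/4}\sqrt{8t}\,s,\qquad
g_\pm=|z_1|^{\pm2p}e^{-|z_1|^2/2}.
\]
Then $z_1=\I z_2$, and $z_j$ maps $\ell_j$ to the imaginary axis, preserving orientation. Since $a_1a_2=e^{2\pi\nu}$, we have
\[
(f_1,f_2)=(r_1\delta^{-2},\,r_2e^{2\pi\nu}\delta^2)\ \text{ in }\C^+,\qquad
(f_1,f_2)=(r_1e^{2\pi\nu}\delta^{-2},\,r_2\delta^2)\ \text{ in }\C^-.
\]
Inserting $\delta=s^pe^{\chi}$, we find the same expression on both halves of each line:
\[
f_1e^{2\I t\theta}=\lambda_1g_-\ \text{ on }\ell_1,\qquad f_2e^{-2\I t\theta}=\lambda_2g_+\ \text{ on }\ell_2.
\]
Here
\[
\lambda_1(k)=r_1e^{\frac\pi2\nu-2\chi-4\I t\xi^2}(8t)^{p},\qquad
\lambda_2(k)=r_2e^{\frac\pi2\nu+2\chi+4\I t\xi^2}(8t)^{-p}
\]
are analytic in $\mathbb D$. From $r_1r_2=e^{-2\pi\nu}-1$ and the reflection formula,
\begin{equation}\label{ll}
\lambda_1\lambda_2=2\I\sin\pi p=\frac{2\pi\I}{\Gamma(p)\Gamma(1-p)}=\frac{-2\pi\I}{\Gamma(-p)\Gamma(1+p)} .
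\end{equation}
Define
\begin{equation}\label{P}
P=\begin{pmatrix}h_p(z_1)&\frac us\,h_{-p-1}(z_2)\\[1ex] \frac vs\,h_{p-1}(z_1)&h_{-p}(z_2)\end{pmatrix},\qquad
\frac us=\frac{\lambda_2\Gamma(1+p)}{\sqrt{2\pi}\,z_2},\qquad
\frac vs=-\frac{\lambda_1\Gamma(1-p)}{\sqrt{2\pi}\,z_1}.
\end{equation}
The functions $u(k)$ and $v(k)$ are analytic in $\mathbb D$, because $|\Ree p|<\frac12$ there. Their values at $k=-\xi$ are denoted by $u_0$ and $v_0$.

\begin{proposition}\label{prP}
The matrix $\hat M\adj P$ is analytic in $\mathbb D$.
\end{proposition}

\begin{proof}
The $j$-th column of $P$ jumps only on $\ell_j$, where $|z_j|^2=-z_j^2$. By \eqref{hj} and \eqref{ll}, on $\ell_1$ we have
\[
[P_{11}]=\frac{\sqrt{2\pi}\,g_-h_{-p-1}(z_2)}{\Gamma(-p)\,z_1}=\lambda_1g_-P_{12},\qquad
[P_{21}]=\lambda_1g_-h_{-p}(z_2)=\lambda_1g_-P_{22},
\]
and on $\ell_2$ we have
\[
[P_{12}]=-\lambda_2g_+h_p(z_1)=-\lambda_2g_+P_{11},\qquad
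[P_{22}]=\frac{\sqrt{2\pi}\,g_+h_{p-1}(z_1)}{\Gamma(p)\,z_2}=-\lambda_2g_+P_{21}.
\]
Thus $P_+=P_-J$. Since $J\adj J=I$, the product $\hat M\adj P$ has no jumps. As $H_p$ is entire, the columns of $P$ obey the bounds \eqref{loc}. Each entry of $\hat M\adj P$ is therefore bounded at $s=0$, and the singularity there is removable.
\end{proof}

\subsection{Error estimate}
\begin{proposition}\label{prE}
As $t\to\infty$, uniformly for $\xi$ in compact subsets of $\Xi$ and $D$ bounded away from zero,
\begin{equation}\label{as0}
q(x,t)=\frac{2\I c_2}{D}+\OO\big(t^{-\frac12+|\mu|}\big),\qquad
\bar q(-x,t)=\frac{2\I c_1}{D}+\OO\big(t^{-\frac12+|\mu|}\big).
\end{equation}
Moreover,
\begin{align}
q(x,t)&=2\I u_0+\OO\big(t^{-1+2\mu}\big)&&\text{if }\xi<B,\label{as1}\\
\bar q(-x,t)&=2\I v_0+\OO\big(t^{-1-2\mu}\big)&&\text{if }\xi>-B.\label{as2}
\end{align}
\end{proposition}

\begin{proof}
It is enough to let $\xi$ vary near a given value. Then $\rho$ and the contours can be kept fixed in the variable $s$, and all the bounds below are uniform.

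\textbf{Step 1.} The matrix
\[
G=\begin{pmatrix}1&(u-u_0)/s\\(v-v_0)/s&1\end{pmatrix}
\]
is analytic in $\mathbb D$. Set
\[
E=\hat M(\Mas)^{-1}\ \text{ outside }\mathbb D,\qquad E=\hat M(\adj P)\,G\,(\Mas)^{-1}\ \text{ inside }\mathbb D.
\]
Let $\Sigma$ consist of the circle $\partial\mathbb D$, oriented counterclockwise, and the parts of $\ell_1,\ell_2$ outside it. For fixed $x$ and $t$, the matrix $E$ is bounded and analytic off $\Sigma$, and $E\to I$ as $k\to\I\infty$. On $\Sigma$,
\[
E_+=E_-(I+w),\qquad w=\Mas W(\Mas)^{-1},
\]
where $W=(\adj P)G-I$ on the circle and $W=J-I$ elsewhere. The matrices $(\Mas)^{\pm1}$ are uniformly bounded on $\Sigma$.

\textbf{Step 2.} Off the circle, $W=\OO(e^{-ct|s|^2})$ for large $t$, with some $c>0$. To estimate $W$ on the circle, put $\ve_\pm=t^{-\frac12\pm\mu}$, so that $t^{2\eta-1}=\min(\ve_+,\ve_-)$. There each $h$ in \eqref{P} is $1+\OO(t^{-1})$, while $u=\OO(\ve_+t^\eta)$ and $v=\OO(\ve_-t^\eta)$. Multiplying out gives
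\begin{equation}\label{W}
W_{11},W_{22}=\OO\big(\min(\ve_+,\ve_-)\big),\qquad
W_{12}=-\frac{u_0}{s}+\OO(\ve_+^2),\qquad W_{21}=-\frac{v_0}{s}+\OO(\ve_-^2).
\end{equation}
Since $u_0=\OO(\ve_+)$ and $v_0=\OO(\ve_-)$, the norms of $w$ in $L^1$, $L^2$ and $L^\infty$ are all $\OO(t^{-\frac12+|\mu|})$.

\textbf{Step 3.} By Cauchy's formula and Liouville's theorem,
\[
E=I+\mathcal C(E_-w),\qquad (\mathcal Cf)(k)=\frac1{2\pi\I}\int_\Sigma\frac{f(\zeta)\,d\zeta}{\zeta-k}.
\]
The boundary operator $\mathcal C_-$ is bounded on $L^2(\Sigma)$, as it is for any finite union of smooth arcs and rays \cite{BK97}. Hence $E_--I\in L^2$ and $E_--I=\mathcal C_-w+\mathcal C_-((E_--I)w)$. For large $t$ the last term can be absorbed. So the $L^2$ norm of each row of $E_--I$ is at most a constant times that of the same row of $w$. For $E_1=\lim_{k\to\I\infty}k(E-I)=-\frac1{2\pi\I}\int_\Sigma E_-w\,d\zeta$, the Cauchy--Schwarz inequality gives
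\begin{equation}\label{E1}
(E_1)_{ij}=-\frac1{2\pi\I}\int_\Sigma w_{ij}\,d\zeta+\OO\big(\|\text{row $i$ of }w\|_2\,\|\text{column $j$ of }w\|_2\big).
\end{equation}

\textbf{Step 4.} For large $k\in\I\R_+$ we have $M=E\Mas\delta^{\sigma_3}$. Thus \eqref{sol} and \eqref{Mas} give
\[
q(x,t)=2\I\big(c_2/D+(E_1)_{12}\big),\qquad \bar q(-x,t)=2\I\big(c_1/D+(E_1)_{21}\big),
\]
and \eqref{as0} follows. If $\xi<B$, then $c_2=0$ and $\Mas$ is unipotent lower triangular. Consequently $w_{12}=W_{12}$, and by \eqref{W} the first row and the second column of $w$ are $\OO(\ve_+)$. Now \eqref{W} and \eqref{E1} give $(E_1)_{12}=u_0+\OO(\ve_+^2)$, which is \eqref{as1}. If $\xi>-B$, then $c_1=0$ and $\Mas$ is unipotent upper triangular. The same argument gives $(E_1)_{21}=v_0+\OO(\ve_-^2)$, which is \eqref{as2}.
\end{proof}

Proposition \ref{RA} is contained in \eqref{as0}, since $Q_j=2\I c_j$.

\subsection{Asymptotics in Cases I and II}
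\begin{theorem}\label{Th}
Let $q$ solve \eqref{IVP}--\eqref{ic} in the sense of Section \ref{BRH}, and let Assumptions A hold. As $t\to\infty$, the following formulas hold locally uniformly in $\xi=\frac x{4t}$.
\begin{enumerate}[1)]
\item If $\xi<-|B|$, then
\[
q(x,t)=t^{-\frac12-\Imm\nu(\xi)}\alpha_1(\xi)e^{4\I t\xi^2-\I\Ree\nu(\xi)\log t}+\OO\big(t^{-1-2\Imm\nu(\xi)}\big).
\]
\item If $\xi>|B|$, then
\[
q(x,t)=A\delta^2(-B,\xi)e^{2\I Bx-4\I B^2t}+\OO\big(t^{-\frac12+|\Imm\nu(-\xi)|}\big).
\]
\item Let $|\xi|<|B|$ in Case II, or $0<\xi<|B|$ in Case I.
\begin{enumerate}[{3.}1)]
\item If $B>0$, then
\[
q(x,t)=t^{-\frac12+\Imm\nu(-\xi)}\alpha_2(\xi)e^{4\I t\xi^2-\I\Ree\nu(-\xi)\log t}+\OO\big(t^{-1+2\Imm\nu(-\xi)}\big).
\]
\item If $B<0$, then, uniformly where the denominator is bounded away from zero,
\[
q(x,t)=\frac{16AB^2\delta^2(-B,\xi)e^{2\I Bx-4\I B^2t}}{16B^2-A^2d^2(B,\xi)\delta^2(-B,\xi)e^{4\I Bx}}+\OO\big(t^{-\frac12+|\Imm\nu(-\xi)|}\big).
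\]
Here $d(B,\xi)$ equals $\overline{\delta(-B,-\xi)}$ in Case II and $\frac{B+\xi}{B-\I k_0}\,\overline{\delta(-B,-\xi)}$ in Case I.
\end{enumerate}
\end{enumerate}
The amplitudes are
\begin{equation}\label{al}
\begin{split}
\alpha_1(\xi)&=\frac{\overline{r_1(\xi)}\,\Gamma(1+\I\bar\nu(\xi))}{2\sqrt\pi}\exp\Big\{\tfrac\pi2\bar\nu(\xi)+\tfrac{3\pi\I}4-2\overline{\chi_0(-\xi)}-3\I\bar\nu(\xi)\log2\Big\},\\
\alpha_2(\xi)&=\frac{r_2(-\xi)\,\Gamma(1+\I\nu(-\xi))}{2\sqrt\pi}\exp\Big\{\tfrac\pi2\nu(-\xi)+\tfrac{3\pi\I}4+2\chi_0(\xi)-3\I\nu(-\xi)\log2\Big\}.
\end{split}
\end{equation}
If $b$ has no real zeros, they can be written as
\begin{equation}\label{al2}
\begin{split}
\alpha_1(\xi)&=\frac{\sqrt\pi\exp\big\{-\frac\pi2\bar\nu(\xi)+\frac{\pi\I}4-2\overline{\chi_0(-\xi)}-3\I\bar\nu(\xi)\log2\big\}}{\overline{r_2(\xi)}\,\Gamma(-\I\bar\nu(\xi))},\\
\alpha_2(\xi)&=\frac{\sqrt\pi\exp\big\{-\frac\pi2\nu(-\xi)+\frac{\pi\I}4+2\chi_0(\xi)-3\I\nu(-\xi)\log2\big\}}{r_1(-\xi)\,\Gamma(-\I\nu(-\xi))}.
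\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Items 2) and 3.2) are the first formula in \eqref{as0}; in item 2) we have $c_1=0$ and $D=1$. The values of $d(B,\xi)$ come from \eqref{dsym}. By \eqref{P},
\[
2\I u=\frac{e^{3\pi\I/4}\lambda_2\Gamma(1+p)}{2\sqrt{\pi t}},\qquad
2\I v=\frac{e^{-3\pi\I/4}\lambda_1\Gamma(1-p)}{2\sqrt{\pi t}} .
\]
So item 3.1) is \eqref{as1}, and item 1) is the complex conjugate of \eqref{as2} at the point $(-x,t)$. Finally, \eqref{ll} gives $r_1r_2e^{\pi\nu}\Gamma(1+\I\nu)\Gamma(-\I\nu)=-2\pi\I$ whenever $r_1r_2\ne0$. The same identity holds with $\bar r_1,\bar r_2,\bar\nu$ in place of $r_1,r_2,\nu$. This turns \eqref{al} into \eqref{al2}.
\end{proof}

\begin{remark}[Comparison with \cite{RST}]
For $\xi>|B|$ our $\delta$ is the $\delta$ of \cite{RST}, and $\chi_0(\xi)$ is their $\chi(-\xi,\xi)$.

For $|\xi|<|B|$ they use a function $\hat\delta(k,\xi;-|B|)$ assembled from two Cauchy integrals. By construction it has no zeros off the cut, has the same jump and normalization as $\delta$, is regular and nonzero from below at $-|B|$, and behaves like a power at $-\xi$. The quotient $\hat\delta/\delta$ is therefore rational, equal to $1$ at infinity, and free of zeros and poles away from $-\xi$. Hence $\hat\delta=\delta$. It follows that $e^{\chi_0}$ is their $e^{\chi_1+\chi_2}$ at $k=-\xi$, approached from $\C^-$.

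Thus Theorem \ref{Th} in Case II contains \cite[Theorem 3.4]{RST}. The remainders stated there in items 1) and 3.1) are $\OO(t^{-1})$, $\OO(t^{-1}\log t)$ or $\OO(t^{-1+2|\Imm\nu|})$, according to the sign of $\Imm\nu$. Ours are smaller in the first two situations and equal in the third.

In Case I we obtain \cite[Theorem 3.5]{RST}, with one correction. That theorem repeats formula 3.2) with the Case II value of $d(B,\xi)$. By \eqref{dsym}, the second term of its denominator must be multiplied by $\big(\frac{B+\xi}{B-\I k_0}\big)^2$, a factor which never equals $1$. The reason is that the simplification of the denominator in \cite{RST} uses the absence of zeros of $a_1$. Their formula before that simplification agrees with ours.
\end{remark}

\section{Concluding remarks}
\begin{enumerate}[i)]
\item Proposition \ref{prE} also covers $-|B|<\xi<0$ in Case I. For $B>0$, \eqref{as2} shows that the formula of item 1) persists in this sector. For $B<0$, the second formula in \eqref{as0} gives the periodic regime.
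\item The absence of real zeros of $b$, assumed in \cite{RST}, serves here only to rewrite \eqref{al} as \eqref{al2}.
\item Like the theorems of \cite{RST}, ours concerns a given solution, and it leaves out the rays $\xi=\pm B$ and, in Case I, the ray $\xi=0$. We have not considered data with further zeros of $a_1$, for which rough formulas are announced in the concluding section of \cite{RST}.
\end{enumerate}

\end{document}
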